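# A short proof of the modularity of the Rankin–Selberg $L$-series

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Take two primitive cusp forms on the upper half-plane, with normalized Satake parameters $\{\alpha_p,\beta_p\}$ and $\{\alpha'_p,\beta'_p\}$ at the good primes. Their Rankin–Selberg $L$-series is the Euler product of degree 4 with inverse roots
$$\alpha_p\alpha'_p,\quad \alpha_p\beta'_p,\quad \beta_p\alpha'_p,\quad \beta_p\beta'_p .$$
Langlands asked whether it belongs to an automorphic form on $\mathrm{GL}(4)$. Ramakrishnan [Ra] proved that it does, over every number field, with the correct local factors everywhere and with a criterion for cuspidality. This is his Theorem M, restated in §3. We give a shorter proof of the whole theorem.

As in the earlier proofs, modularity comes from the converse theorem. One must show that certain triple product $L$-functions $\Lambda(s)$ satisfy a functional equation, are entire, and are bounded in vertical strips. The functional equation was already available from Shahidi [Sh4]. The work lies in the other two properties.

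In [Ra] they are derived from Garrett's integral on $\mathrm{GSp}(6)$, through Ikeda's analysis of its poles and pointwise estimates for Eisenstein series. Local restrictions are then removed by solvable base change and descent.

The simplest proof known to us is the later one by the Langlands–Shahidi method, which is the argument of Kim and Shahidi [KS] carried out in type $D_4$ (see [GM, §9], [CKM], and compare [AS]). There, entireness comes from the spectral theory of Eisenstein series and the nonvanishing of normalized local intertwining operators. The latter requires a study of tempered $L$-factors and standard modules. Boundedness is the theorem of Gelbart and Shahidi [GS], which needs the same local input and Müller's theorem on the finite order of Eisenstein series (see also [GL]).

We replace these ingredients by *one inequality*. On a group of type $D_4$ with Levi subgroup $\mathrm{GL}(2)^3$, Cauchy–Schwarz shows that the intertwining integral is a contraction in $L^2$. We apply this to a function that is spherical at the unramified places and supported in the open Bruhat cell at the others. The ramified local integrals then equal 1, so there is nothing to normalize. The outcome is that
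$$\Lambda(s)/\Lambda(s+1)\ \text{ is holomorphic and of polynomial growth in } \Re(s)\ge \tfrac12 .$$
Since $\Lambda$ decays exponentially in vertical strips far to the right, entireness and boundedness follow together.

The proof uses no truncation, no normalized intertwining operator, no finite order theorem for Eisenstein series, no local Langlands correspondence at a ramified finite place, and no descent. The continuation of Eisenstein series enters only through the quoted theorems. These are stated in §§2 and 3.1. All were available to [Ra], and none concerns the poles or the growth of a triple product.

Several ideas are borrowed. The inequality is a case of Langlands's scalar product formula [La2]; bounds for the global intertwining operator are classical and are also used in [GS]. That a ramified twist removes poles is Kim's observation ([Ki], [KS, §2]). Sections on the open cell go back to Rallis (see [Sh1]), and the recursion in $s$ to [La1]. The use of stability at the bad places comes from [CKPSS]. Section 3.2 largely follows [Ra, §3.2], with full proofs. The new part is the derivation of entireness and boundedness in §§3.4–3.5.

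## 2. Notation and preliminaries

2.1. Let $F$ be a number field, $\mathbb A$ its adele ring, and $\mathbb A^1$ the group of ideles of norm one. As in [Ra], idele class characters and cuspidal representations are unitary, and an *isobaric* representation is a sum $\boxplus_j\Sigma_j$ of cuspidal ones. Its local components are unitary and generic.

At any place, archimedean or not, *unramified* means having a nonzero vector fixed by the standard maximal compact subgroup. If $v$ is archimedean or $\pi_v$ is unramified, $\sigma(\pi_v)$ denotes the associated representation of the Weil group. A superscript $S$ means that the places in $S$ are omitted. We fix a nontrivial character of $\mathbb A/F$ and put
$$\gamma(s,\cdot)=\varepsilon(s,\cdot)\,L(1-s,\cdot^\vee)/L(s,\cdot).$$

Call a function *moderate* if it is holomorphic on $\Re(s)\ge\frac12$ and of polynomial growth on each strip $\frac12\le\Re(s)\le b$.

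2.2. *Rankin–Selberg theory.* We use the following local facts ([JPSS], [JS1], [JS3]). The local factors of a pair are multiplicative when one member is irreducibly induced. For archimedean or unramified data they are the factors of the tensor product of the parameters. Local $L$-factors have no zeros. That of a tempered pair has no pole in $\Re(s)>0$, and the standard $L$-factor of a unitary generic representation has none in $\Re(s)\ge\frac12$.

THEOREM 2.2.1 ([J], [JS1], [Sh1]; see also [CoPS2]). *Let $\Sigma,\Sigma'$ be cuspidal representations of $\mathrm{GL}(n,\mathbb A)$ and $\mathrm{GL}(n',\mathbb A)$, and let $S$ be a large finite set of places.*

(a) *$L(s,\Sigma\times\Sigma')$ is meromorphic and equals $\varepsilon(s,\Sigma\times\Sigma')L(1-s,\Sigma^\vee\times\Sigma'^\vee)$.*

(b) *$L^S(s,\Sigma\times\Sigma')$ is finite and nonzero at every real $s\geq1$, except that it has a simple pole at $s=1$ when $\Sigma'\simeq\Sigma^\vee$.*

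(c) *If $n=n'=2$ and the product of the central characters is nontrivial on $\mathbb A^1$, then $L(s,\Sigma\times\Sigma')$ is entire and bounded in vertical strips.*

At a finite place, after a twist of large enough conductor, the $L$-factor of a generic pair is 1 and its $\gamma$-factor depends on the two representations only through their central characters [JS2]. Comparison with the pair $(\omega_v\boxplus1,\ \omega'_v\boxplus1)$ gives the form we need.

PROPOSITION 2.2.2. *Let $v$ be finite. Let $\pi_v,\pi'_v$ be irreducible generic representations of $\mathrm{GL}(2,F_v)$ with unitary central characters $\omega_v,\omega'_v$, and let $\Pi_v$ be one of $\mathrm{GL}(4,F_v)$ with central character $(\omega_v\omega'_v)^2$. For every character $\chi_v$ of large enough conductor,*
$$\gamma(s,\Pi_v\otimes\chi_v)=\gamma(s,\pi_v\times(\pi'_v\otimes\chi_v)),$$
*and the four $L$-factors occurring here equal 1.*

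THEOREM 2.2.3 ([GJ], [LRS]). *Let $\pi$ be cuspidal on $\mathrm{GL}(2,\mathbb A)$.*

(a) *There is an isobaric representation $\mathrm{Ad}(\pi)$ of $\mathrm{GL}(3,\mathbb A)$ with $\sigma(\pi_v)\otimes\sigma(\pi_v)^\vee\simeq1\oplus\sigma(\mathrm{Ad}(\pi)_v)$ for almost all $v$. It is cuspidal unless $\pi$ is dihedral, that is, induced from a character of a quadratic extension.*

(b) *At every place, $\pi_v$ is tempered or is $\xi|\cdot|^{e}\boxplus\xi|\cdot|^{-e}$ with $\xi$ unitary and $0<e<\frac14$.*

We write $e(\pi_v)$ for this exponent, and put $e(\pi_v)=0$ in the tempered case.

2.3. *Characters.* By the Grunwald–Wang theorem [AT, Ch. 10], characters of finite order prescribed at finitely many places are components of an idele class character of finite order.

Suppose $\chi^2$ is nontrivial on $\mathbb A^1$. Then the finite part $L_f(s,\chi)$ has no zero in $\Re(s)\ge1$, and its reciprocal has polynomial growth there. This is the classical consequence of the inequality $\zeta_F(x)^3|L_f(x+iy,\chi)|^4|L_f(x+2iy,\chi^2)|\ge1$ for $x>1$. With Stirling's formula it shows, for any finite $S$, that
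$$L^S(2s+1,\chi)/L^S(2s,\chi)\ \text{ is moderate.}\tag{2.3.1}$$

## 3. The automorphic tensor product

THEOREM M. *Let $\pi,\pi'$ be isobaric representations of $\mathrm{GL}(2,\mathbb A)$.*

Existence. *There is an isobaric representation $\pi\boxtimes\pi'$ of $\mathrm{GL}(4,\mathbb A)$ such that*
$$L(s,(\pi\boxtimes\pi')_v)=L(s,\pi_v\times\pi'_v),\qquad \varepsilon(s,(\pi\boxtimes\pi')_v)=\varepsilon(s,\pi_v\times\pi'_v)$$
*at every finite place $v$, and $L(s,(\pi\boxtimes\pi')_\infty)=L(s,\pi_\infty\times\pi'_\infty)$.*

Cuspidality. *Let $\pi,\pi'$ be cuspidal. If neither is dihedral, $\pi\boxtimes\pi'$ is cuspidal exactly when $\pi'$ is not a twist of $\pi$ by a character. If $\pi'=I_K^F(\mu)$ for a quadratic extension $K/F$ with nontrivial automorphism $\theta$, it is cuspidal exactly when the base change $\pi_K$ is cuspidal and $\pi_K\not\simeq\pi_K\otimes(\mu\circ\theta)\mu^{-1}$.*

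Throughout, $\omega,\omega'$ are the central characters of $\pi,\pi'$. A *weak lifting* is an isobaric $\Pi$ with $\sigma(\Pi_v)\simeq\sigma(\pi_v)\otimes\sigma(\pi'_v)$ for almost all $v$.

### 3.1. The converse theorem and the plan

Say that $L(s,\Pi\times\tau)$ is *nice* if it and $L(s,\Pi^\vee\times\tau^\vee)$ are entire and bounded in vertical strips, and
$$L(s,\Pi\times\tau)=\varepsilon(s,\Pi\times\tau)L(1-s,\Pi^\vee\times\tau^\vee).$$

THEOREM 3.1.1 ([CoPS1]). *Let $\Pi$ be an irreducible admissible representation of $\mathrm{GL}(4,\mathbb A)$ whose central character is automorphic and whose Euler product converges in a half-plane. Let $T$ be a finite set of finite places. Suppose $L(s,\Pi\times\tau)$ is nice for all cuspidal $\tau$ on $\mathrm{GL}(1)$ and $\mathrm{GL}(2)$ that are unramified on $T$. Then some automorphic representation has the same components as $\Pi$ outside $T$.*

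For cuspidal $\pi_1,\pi_2,\pi_3$ on $\mathrm{GL}(2,\mathbb A)$, unramified outside $S$, put
$$L^S(s,\pi_1\times\pi_2\times\pi_3)=\prod_{v\notin S}L(s,\sigma(\pi_{1,v})\otimes\sigma(\pi_{2,v})\otimes\sigma(\pi_{3,v})).$$

THEOREM 3.1.2 ([Sh4, Thm. 3.5], in the case $D_4-2$ of [Sh3], with [Sh2]). *There are local factors $\gamma(s,\pi_{1,v}\times\pi_{2,v}\times\pi_{3,v})$ with the following properties.*

(a) *For large finite $S$, the function $L^S(s,\pi_1\times\pi_2\times\pi_3)$ is meromorphic and equals*
$$\prod_{v\in S}\gamma(s,\pi_{1,v}\times\pi_{2,v}\times\pi_{3,v})\cdot L^S(1-s,\pi_1^\vee\times\pi_2^\vee\times\pi_3^\vee).$$

(b) *At an archimedean place the factor is that of the tensor product of the parameters.*

(c) *If one of the components, say $\pi_{3,v}$, is a principal series $\mu_1\boxplus\mu_2$, the factor is $\prod_{i=1}^2\gamma(s,\pi_{1,v}\times(\pi_{2,v}\otimes\mu_i))$.*

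Section 3.2 reduces Theorem M to the existence of a weak lifting. Section 3.3 defines a candidate, §3.4 proves the main estimate, and §3.5 applies the converse theorem.

### 3.2. Consequences of a weak lifting

PROPOSITION 3.2.1. *A weak lifting $\Pi$ of $(\pi,\pi')$ has all the properties in Theorem* M.

*Proof.* The central character of $\Pi$ is $(\omega\omega')^2$, since the two agree almost everywhere. Let $S$ be a large finite set of places. For an idele class character $\chi$, put
$$q_v(s,\chi_v)=\gamma(s,\Pi_v\otimes\chi_v)\big/\gamma(s,\pi_v\times(\pi'_v\otimes\chi_v)).$$
Outside $S$ the two sets of $L$- and $\varepsilon$-factors agree for every $\chi$, by multiplicativity. The two functional equations therefore give $\prod_{v\in S}q_v(s,\chi_v)=1$.

Choose $\chi$ trivial at infinity and highly ramified at the finite places of $S$. Proposition 2.2.2 gives $\prod_{v\mid\infty}q_v(s,1)=1$. Repeat this with $\chi$ trivial also at one finite place $u\in S$. We get $q_u(s,1)=1$.

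Neither $L(s,\Pi_v)$ nor $L(s,\pi_v\times\pi'_v)$ has a pole in $\Re(s)\geq\frac12$; for the second, use $e(\pi_v)+e(\pi'_v)<\frac12$. The same holds for the duals. So on each side the poles of $L$ are exactly the zeros of $\gamma$, with multiplicity. This is true at a finite place and for the product over the infinite places. The poles determine a finite $L$-factor. They also determine a product of factors $\Gamma_{\mathbb R}(s+b_j)$, and $L_\infty$ is such a product by the duplication formula. Hence the $L$-factors agree, and then so do the $\varepsilon$-factors.

Now let $\pi,\pi'$ be cuspidal and not dihedral. If $\pi'\simeq\pi\otimes\chi$, then $L^S(s,\Pi\otimes(\omega\chi)^{-1})=L^S(s,\pi\times\pi^\vee)$ has a pole at $s=1$, so $\Pi$ is not cuspidal.

Conversely, suppose $\Pi$ is not cuspidal. If a character $\chi$ is a summand, then $L^S(s,\pi\times(\pi'\otimes\chi^{-1}))$ has a pole at $s=1$, whence $\pi'\simeq\pi\otimes\omega^{-1}\chi$. Otherwise $\Pi=\Sigma_1\boxplus\Sigma_2$, with $\Sigma_i$ cuspidal on $\mathrm{GL}(2)$ of central character $\nu_i$. Put $\chi=\omega\omega'\nu_1^{-1}$. Computing the exterior square of $\sigma(\Pi_v)$ in two ways gives
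$$\zeta_F^S(s)\,L^S(s,\nu_2\nu_1^{-1})\,L^S(s,\Sigma_1^\vee\times\Sigma_2)=L^S(s,\mathrm{Ad}(\pi)\otimes\chi)\,L^S(s,\mathrm{Ad}(\pi')\otimes\chi).$$
The left side has a pole at $s=1$ and the right side has none, so this case does not occur.

Finally, let $\pi'=I_K^F(\mu)$ and $\nu=(\mu\circ\theta)\mu^{-1}$. By Theorem 2.2.1(b), $L^S(s,\Pi\times\Pi^\vee)$ has a pole at $s=1$, and the pole is simple exactly when $\Pi$ is cuspidal. Since $\sigma(\pi'_v)\otimes\sigma(\pi'_v)^\vee$ is induced from $1\oplus\nu$,
$$L^S(s,\Pi\times\Pi^\vee)=L^S(s,\pi_K\times\pi_K^\vee)\,L^S(s,(\pi_K\otimes\nu)\times\pi_K^\vee).$$
Here $\pi_K$ is isobaric [La4]. The first factor has a pole at $s=1$, simple exactly when $\pi_K$ is cuspidal. The second does not vanish there, and for cuspidal $\pi_K$ it has a pole exactly when $\pi_K\otimes\nu\simeq\pi_K$. □

### 3.3. The candidate and its local factors

Let $\pi,\pi'$ be cuspidal. Twisting them by characters does not affect the existence of a weak lifting. The maximal compact subgroup of $F_\infty^\times$ embeds in the idele class group, so each of its characters extends. We may therefore assume:

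(3.3.1) *Every nontempered archimedean component of $\pi$ or $\pi'$ is unramified.*

Let $T$ be a nonempty finite set of finite places containing those where $\pi$ or $\pi'$ ramifies. For $v\notin T$, define $\Pi_v$ by $\sigma(\Pi_v)=\sigma(\pi_v)\otimes\sigma(\pi'_v)$. For $v\in T$, put
$$\Pi_v=(\omega_v\omega'_v)^2\boxplus1\boxplus1\boxplus1 .$$
Then $\Pi=\otimes_v\Pi_v$ is irreducible and admissible, its central character is $(\omega\omega')^2$, and its Euler product converges in a half-plane.

Fix an idele class character $\eta$ such that, for each $v\in T$, Proposition 2.2.2 applies to $\eta_v$ and $(\omega_v\omega'_v\eta_v^2)^2$ is ramified. Call a cuspidal $\tau$ *allowed* if $\tau\otimes\eta^{-1}$ is unramified on $T$.

LEMMA 3.3.2. *Let $\tau$ be an allowed representation of $\mathrm{GL}(2,\mathbb A)$.*

(a) *At every place, $\gamma(s,\Pi_v\times\tau_v)=\gamma(s,\pi_v\times\pi'_v\times\tau_v)$.*

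(b) *If one of $\pi_v,\pi'_v,\tau_v$ is ramified, $L(s,\Pi_v\times\tau_v)$ has no pole in $\Re(s)\ge\frac12$.*

*Proof.* For $v\in T$ we have $\tau_v=\eta_v|\cdot|^{z_1}\boxplus\eta_v|\cdot|^{z_2}$. By Theorem 3.1.2(c) and Proposition 2.2.2, both sides of (a) equal $\prod_i\gamma(s+z_i,\Pi_v\otimes\eta_v)$, and the $L$-factor is 1.

Let $v\notin T$. If $v$ is archimedean, (a) is Theorem 3.1.2(b). If $v$ is finite, write $\pi_v=\mu_1\boxplus\mu_2$ and $\pi'_v=\mu'_1\boxplus\mu'_2$. Both sides of (a) are then $\prod_{i,j}\gamma(s,\tau_v\otimes\mu_i\mu'_j)$.

For (b), the poles lie in $\Re(s)\le e(\pi_v)+e(\pi'_v)+e(\tau_v)$. This bound is less than $\frac12$ if one of the three is tempered. Otherwise $\pi_v$ and $\pi'_v$ are unramified, by the choice of $T$ or by (3.3.1), so $\tau_v$ is ramified. The $L$-factor is then a product of factors $L(s+r,\xi)$ with $|r|<\frac34$ and $\xi$ unitary and ramified. At a finite place these equal 1. At an archimedean place $L(s,\xi)$ has its poles in $\Re(s)\le-\frac12$, so the product has its poles in $\Re(s)<\frac14$. □

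### 3.4. The main estimate

THEOREM 3.4.1. *Let $\pi_1,\pi_2,\pi_3$ be cuspidal on $\mathrm{GL}(2,\mathbb A)$, and let $\Omega$ be the product of their central characters. Suppose $\Omega^2$ is nontrivial on $\mathbb A^1$. Let $S$ be a finite set of places outside which the $\pi_i$ are unramified; it need not contain all the archimedean places. Then*
$$c_S(s)=\frac{L^S(s,\pi_1\times\pi_2\times\pi_3)\,L^S(2s,\Omega)}{L^S(s+1,\pi_1\times\pi_2\times\pi_3)\,L^S(2s+1,\Omega)}$$
*is holomorphic in $\Re(s)>0$ and of polynomial growth on each strip $0<a\le\Re(s)\le b$.*

We first set up the group. Let $M=\mathrm{GL}(2)^3$. Let $x_i,y_i$ be the diagonal entries of the $i$-th factor, viewed additively as characters of the diagonal torus, and let $x_i^*,y_i^*$ be the dual basis. Put
$$\alpha_i=x_i-y_i,\qquad\alpha_i^\vee=x_i^*-y_i^*,\qquad\beta=y_1+y_2-x_3,\qquad\beta^\vee=y_1^*+y_2^*+y_3^* .$$
The Cartan matrix is of type $D_4$, with $\beta$ at the central node. So these data define a split reductive group $G$ with a maximal parabolic subgroup $P=MU$.

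The roots in $U$ are the eight roots $\beta+\sum_{i\in I}\alpha_i$, for $I\subset\{1,2,3\}$, and the highest root $\lambda=2\beta+\alpha_1+\alpha_2+\alpha_3$. Their sum is $5\lambda$. The coroots of the first eight are the weights of $\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$, and
$$\lambda(m)=\det m_1\det m_2/\det m_3,\qquad\lambda^\vee(z)=(zI,zI,zI).$$

Let $\mathbf K$ be the standard maximal compact subgroup of $G(\mathbb A)$, and put $H(umk)=\log|\lambda(m)|$. Let $w\in G(F)\cap\mathbf K$ be a Chevalley representative of the reflection in $\lambda$. It normalizes $M$, carries $U$ to its opposite, and inverts $\lambda$ and $\lambda^\vee$. Write $m^w=w^{-1}mw$. We need the standard fact:

(3.4.2) *On $U(\mathbb A)$ we have $H(w^{-1}u)\le0$, and each set $\{u:H(w^{-1}u)\geq-c\}$ is compact.*

Indeed, if $X_{\pm\lambda}$ are Chevalley root vectors, then $e^{-H(g)}$ is the adelic norm of $\mathrm{Ad}(g^{-1})X_\lambda$. For $g=w^{-1}u$ this vector is $\pm\mathrm{Ad}(u^{-1})X_{-\lambda}$. One of its coordinates is $\pm1$, so every local norm is at least 1, and a bound on their product confines it to a compact set. Finally, $u\mapsto\mathrm{Ad}(u^{-1})X_{-\lambda}$ is a closed embedding.

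Write $M(\mathbb A)=A\times M^1$, where $A\simeq\mathbb R_{>0}^3$ consists of the positive real scalars and $M^1$ is defined by $|\det m_i|=1$. The kernel $A_G$ of $H$ on $A$ is central in $G(\mathbb A)$. Let $a_t\in\lambda^\vee(\mathbb R_{>0})$ satisfy $H(a_t)=t$. On $X=A_GM(F)U(\mathbb A)\backslash G(\mathbb A)$ the invariant $L^2$-norm is
$$\|f\|^2=\int_{\mathbb R}\int_{M(F)\backslash M^1}\int_{\mathbf K}|f(a_tmk)|^2\,e^{-5t}\,dk\,dm\,dt .$$

A *test function* is a continuous $f$ on $X$ that vanishes for large $|H|$, and for which $m\mapsto f(a_tmk)$ is cuspidal and rapidly decreasing on $M(F)\backslash M^1$, uniformly in $t$ and $k$. A function has *type* $\chi$, for a character $\chi$ of $\mathbb A^1/F^\times$, if $f(\lambda^\vee(z)g)=\chi(z)f(g)$ for all $z\in\mathbb A^1$. Functions of different types are orthogonal.

Give $U(F)\backslash U(\mathbb A)$ volume 1, and put $Jf(g)=\int_{U(\mathbb A)}f(w^{-1}ug)\,du$. A change of variables gives
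$$Jf(mk)=e^{5H(m)}\int_{U(\mathbb A)}f(m^ww^{-1}uk)\,du .\tag{3.4.3}$$
Let $f$ be a test function. By (3.4.2), the integral runs over a fixed compact set as long as $H(m)$ stays bounded. Hence $\kappa(H)Jf$ is again a test function for every $\kappa\in C_c(\mathbb R)$, and for smooth $f$ the operator $J$ commutes with right derivatives. Also, $J$ changes type $\chi$ into type $\chi^{-1}$.

LEMMA 3.4.4. *If $f$ is a test function of type $\chi$ and $\chi^2\ne1$, then $\|Jf\|\le\|f\|$.*

*Proof.* For any test function put $\Theta_f(g)=\sum_{\delta\in P(F)\backslash G(F)}f(\delta g)$. This is dominated by a multiple of $\sum_\delta e^{cH(\delta g)}$, which for large $c$ converges and has moderate growth.

The constant term of $\Theta_f$ along $P$ is $f+Jf$. To see this, split the sum into Bruhat cells. Each cell other than $P$ and $Pw^{-1}P$ leads to a constant term of $f$ along a proper parabolic subgroup of $M$, and this vanishes (cf. [MW, II.1.7]).

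Unfolding $\Theta_{f'}$ now gives, for test functions $f$ and $f'$,
$$\langle\Theta_f,\Theta_{f'}\rangle_{A_GG(F)\backslash G(\mathbb A)}=\langle f+Jf,\ f'\rangle_X .$$
The integrals converge absolutely, since $\Theta_{|f|}$ has moderate growth and $f'$ decreases rapidly.

Take $f'=\kappa(H)Jf$ with $0\le\kappa\le1$. It has type $\chi^{-1}\neq\chi$. By orthogonality of types,
$$\|\Theta_f\|=\|f\|,\qquad\|\Theta_{f'}\|=\|f'\|,\qquad\langle\Theta_f,\Theta_{f'}\rangle=\langle Jf,f'\rangle .$$
Cauchy–Schwarz gives $\|f'\|^2\le\langle Jf,f'\rangle\le\|f\|\,\|f'\|$. Let $\kappa$ increase to 1. □

*Proof of Theorem 3.4.1.* Twisting the $\pi_i$ by imaginary powers of $|\det|$ only translates $s$ vertically. So we may assume that $\rho=\pi_1\otimes\pi_2\otimes\pi_3$ is trivial on $A$. Fix a decomposable cusp form $\varphi\in\rho$ of norm 1, invariant under $M(\mathbb A^S)\cap\mathbf K^S$. Fix also $B\in C_c^\infty(U(F_S))$ with integral 1.

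*Step 1: the test function.* For $h\in C_c^\infty(\mathbb R)$ supported in $[0,1]$, define
$$f_h(u\,m\,w_S^{-1}n\,k)=e^{5H(m)/2}\,h(H(m))\,\varphi(m)\,B(n)$$
for $u\in U(\mathbb A)$, $m\in M(\mathbb A)$, $n\in U(F_S)$ and $k\in\mathbf K^S$. Here $w_S$ is the component of $w$ at $S$. Put $f_h=0$ off this open set.

The function $f_h$ is well defined, because $n$ is unique and $m$ is unique up to $M(\mathbb A^S)\cap\mathbf K^S$. Since $B$ has compact support, $f_h$ is a smooth test function of type $\Omega$. It is right invariant under an open subgroup of the finite part of $\mathbf K$ that does not depend on $h$.

Let $\Delta$ be the nonnegative Laplacian of a bi-invariant metric on $\mathbf K_\infty$, and put $D=(1+\Delta)^N$ with $N>\dim\mathbf K_\infty$. The coordinates $m,n$ of an element of $\mathbf K_S$ are smooth functions on the open cell, and $B$ confines them to a compact set. So $Df_h$ is a finite sum of terms formed from derivatives of $h$ of order at most $2N$ and derivatives of $\varphi$, with bounded coefficients. It is again a test function of type $\Omega$, and
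$$\|Df_h\|\ll\sum_{j\le2N}\|h^{(j)}\|_{L^2(\mathbb R)} .\tag{3.4.5}$$
Implied constants are independent of $h$.

*Step 2: its intertwining integral.* Put
$$\Phi_h(t)=e^{5t/2}\int_{M(F)\backslash M^1}Jf_h(a_{-t}m)\,\overline{\varphi(m^w)}\,dm .$$
For $u\in U(\mathbb A^S)$, let $m(u)\in M(\mathbb A^S)$ be the Levi part of an Iwasawa decomposition of $w^{-1}u$. Put $\ell(u)=-H(m(u))$, which is nonnegative by (3.4.2). In (3.4.3), with $k=1$, the integral over $U(F_S)$ is just $\int B=1$. Therefore
$$\Phi_h(t)=\int_{U(\mathbb A^S)}h(t-\ell(u))\,e^{-5\ell(u)/2}\,\langle\rho(m(u))\varphi,\varphi\rangle\,du .$$
In particular $\Phi_h(t)=0$ for $t<0$.

Write $\hat h(s)=\int h(t)e^{-st}dt$, and define $\hat\Phi_h$ likewise. For large $\Re(s)$, where everything converges absolutely,
$$\hat\Phi_h(s)=\hat h(s)\int_{U(\mathbb A^S)}e^{-(s+5/2)\ell(u)}\langle\rho(m(u))\varphi,\varphi\rangle\,du .$$
This is a product of spherical local integrals, given by the Gindikin–Karpelevich formula [La1]. If $\rho_v$ is induced from the unramified character $\xi_v$ of the torus, the factor at $v$ is, up to the normalization of measure,
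$$\prod_{\alpha\text{ in }U}\frac{L(\langle\lambda,\alpha^\vee\rangle s,\ \xi_v\circ\alpha^\vee)}{L(\langle\lambda,\alpha^\vee\rangle s+1,\ \xi_v\circ\alpha^\vee)} .$$
The eight roots with $\langle\lambda,\alpha^\vee\rangle=1$ give the triple product factors, and $\alpha=\lambda$ gives those of $\Omega$. Thus, for a constant $C>0$,
$$\hat\Phi_h(s)=C\,\hat h(s)\,c_S(s)\qquad(\Re(s)\gg0).\tag{3.4.6}$$

*Step 3: the bound.* Sobolev's inequality on the compact group $\mathbf K_\infty$, with the fixed level at the finite places, gives
$$|Jf_h(g)|^2\ll\int_{\mathbf K}|JDf_h(gk)|^2\,dk$$
uniformly in $g$. Apply Cauchy–Schwarz to the definition of $\Phi_h$, then this inequality, Lemma 3.4.4 and (3.4.5). The result is
$$\|\Phi_h\|_{L^2(\mathbb R)}\ll\|JDf_h\|\le\|Df_h\|\ll\sum_{j\le2N}\|h^{(j)}\|_{L^2(\mathbb R)} .$$
Since $\Phi_h$ is supported in $t\ge0$, its transform is holomorphic in $\Re(s)>0$, and
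$$|\hat\Phi_h(s)|\le(2\Re(s))^{-1/2}\,\|\Phi_h\|_{L^2(\mathbb R)} .$$
So (3.4.6) continues $c_S$ meromorphically to that half-plane.

Fix $h_0\in C_c^\infty(\mathbb R)$, supported in $[0,1]$, with integral 1. Given $s_0$ with $a\le\Re(s_0)\le b$, take $h(t)=h_0(t)e^{s_0t}$. Then $\hat h(s_0)=1$. Hence $c_S$ is holomorphic at $s_0$, and $|c_S(s_0)|\ll_{a,b}(1+|s_0|)^{2N}$. □

### 3.5. Modularity

We return to the notation of §3.3.

PROPOSITION 3.5.1. *$L(s,\Pi\times\tau)$ is nice for every allowed $\tau$ on $\mathrm{GL}(1)$ or $\mathrm{GL}(2)$.*

*Proof.* Suppose $\tau$ is a character. The local $L$- and $\varepsilon$-factors of $\Pi\otimes\tau$ are those of $\pi\times(\pi'\otimes\tau)$, by definition outside $T$ and by Proposition 2.2.2 on $T$. The same holds for the duals. Since $\omega\omega'\tau^2$ is ramified on $T$, parts (a) and (c) of Theorem 2.2.1 apply.

Suppose $\tau$ is on $\mathrm{GL}(2)$. Put $\Lambda(s)=L(s,\Pi\times\tau)$, with local factors $L_v(s)$. Its meromorphic continuation and functional equation follow from Theorem 3.1.2(a) and Lemma 3.3.2(a).

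Let $S$ be the set of places, finite or infinite, where one of $\pi,\pi',\tau$ is ramified. It contains $T$, so outside $S$ the $L_v$ are the triple product factors. The product $\Omega$ of the three central characters has $\Omega^2$ ramified on $T$, so Theorem 3.4.1 applies. We have
$$Q(s):=\frac{\Lambda(s)}{\Lambda(s+1)}=c_S(s)\cdot\frac{L^S(2s+1,\Omega)}{L^S(2s,\Omega)}\cdot\prod_{v\in S}\frac{L_v(s)}{L_v(s+1)} .$$
The first factor is moderate by Theorem 3.4.1, and the second by (2.3.1). The remaining ones are holomorphic in $\Re(s)\ge\frac12$ by Lemma 3.3.2(b). They are moderate by periodicity at finite places and by Stirling's formula at infinite ones. Thus $Q$ is moderate.

Now write
$$\Lambda(s)=Q(s)\,Q(s+1)\cdots Q(s+n-1)\,\Lambda(s+n).$$
For large $n$ and $\frac12\le\Re(s)\le b$, the last factor is a bounded Euler product times a nonempty product of gamma factors without poles. It therefore decays exponentially in $|\Im(s)|$. Hence $\Lambda$ is holomorphic and bounded on each such strip.

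The same argument applies to the contragredient data. The $\varepsilon$-factor is entire and bounded in vertical strips, so the functional equation gives the conclusion in $\Re(s)\le\frac12$. □

*Proof of Theorem* M. By Proposition 3.2.1 it suffices to find a weak lifting. If one representation is not cuspidal, say $\pi'=\mu_1\boxplus\mu_2$, take $(\pi\otimes\mu_1)\boxplus(\pi\otimes\mu_2)$.

If both are cuspidal, Proposition 3.5.1 lets us apply Theorem 3.1.1 to $\Pi\otimes\eta$. Twisting back gives an automorphic representation that agrees with $\Pi$ outside $T$. By [La3, Prop. 2], it is a constituent of a representation induced from $\otimes_j\,\Sigma_j|\det|^{t_j}$, with $\Sigma_j$ cuspidal on $\mathrm{GL}(n_j)$ and $t_j$ real. The central character is unitary, so $\sum_jn_jt_j=0$.

It remains to see that every $t_j$ is zero. The complex conjugate of the parameter of a unitary unramified representation is its dual. Computing $\sigma(\Pi_v)\otimes\overline{\sigma(\Pi_v)}$ in two ways, we get for large $S$
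$$\prod_{i,j}L^S(s+t_i+t_j,\ \Sigma_i\times\Sigma_j^\vee)=L^S\big(s,\ (1\boxplus\mathrm{Ad}(\pi))\times(1\boxplus\mathrm{Ad}(\pi'))\big).$$
Let $t_1$ be the least exponent. By Theorem 2.2.1(b), the left side has a pole at $s=1-2t_1$, while the right side is finite for real $s>1$. Hence $t_1\ge0$, and all the $t_j$ vanish. So $\boxplus_j\Sigma_j$ is a weak lifting. □
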